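\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\bee}{\mathbf{B}_{\mathrm{e},E}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\BKE}{\BB^{\otimes E}_{\mid K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
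\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\gen}{\mathrm{gen}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Triangulable tensor products and divisors]{Triangulable tensor products of $B$-pairs and divisors on the Fargues-Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Berger and Di Matteo, according to which the factors of a non-zero trianguline tensor product of representations of $\Gal(\Qpbar/\Qp)$ are potentially trianguline. The proof also gives their more general theorem on $B$-pairs.
\end{abstract}

\subjclass[2020]{11F80 (11S20; 14F30)}

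\keywords{Trianguline representation; $B$-pair; Fargues-Fontaine curve}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Throughout, $K$ and $E$ are finite extensions of $\Qp$, and $G_K=\Gal(\Qpbar/K)$. Following Colmez \cite{PC08}, an $E$-linear representation of $G_K$ is called trianguline when its $(\phi,\Gamma)$-module over the Robba ring can be made upper triangular, possibly after enlarging $E$. The survey \cite{LB11} describes these representations and their relation to $p$-adic modular forms. The property passes from two representations to their tensor product, and one may ask for a converse. For the Hodge-Tate and de Rham properties, the converse holds up to a twist, by \cite{DM13}. In the trianguline case, Berger and Di Matteo obtained the following answer in \cite{BD21}. Our purpose is to give a simpler proof of it.

\begin{theoA}
Let $V$ and $V'$ be non-zero $E$-linear representations of $G_{\Qp}$. If $V \otimes_E V'$ is trianguline, then $V$ and $V'$ become trianguline on an open subgroup of $G_{\Qp}$.
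\end{theoA}

Their main result is a more general statement about $B$-pairs (see \cite{LB08} and \cite{KN09}). Write $\be=\bcris^{\phi=1}$ and $\bee=E\otimes_{\Qp}\be$, with Galois groups acting trivially on $E$. A $\BKE$-pair $W$ consists of a finite free $\bee$-module $W_e$, on which $G_K$ acts continuously and semi-linearly, and of a stable $E\otimes_{\Qp}\bdr^+$-lattice $W_{\dr}^+$ in $W_{\dr}=\bdr\otimes_{\be}W_e$. A representation $V$ gives the pair $W(V)=(\be\otimes_{\Qp}V,\bdr^+\otimes_{\Qp}V)$.

The pair $W$ is split triangulable if it has a filtration by saturated sub-pairs with graded pieces of rank $1$. It is split $\Delta(\Qp)$-triangulable if the filtration can be chosen so that, on the $\bee$-component of each graded piece, the action of $G_K$ extends to a semi-linear action of $G_{\Qp}$. We drop the word ``split'' when the property holds after a finite extension of $E$, and add the word ``potentially'' when it holds after a finite extension of $K$. A representation $V$ is trianguline exactly when $W(V)$ is triangulable. The extension condition is empty if $K=\Qp$, so theorem A is a special case of the next result, which is theorem B of \cite{BD21}.

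\begin{theoB}
Let $X$ and $Y$ be non-zero $\BKE$-pairs. If $X\otimes Y$ is $\Delta(\Qp)$-triangulable, then each of $X$ and $Y$ is potentially triangulable.
\end{theoB}

The only earlier proof of theorem B that we know of is the one in \cite{BD21}, which incorporates results from the thesis \cite{DMphd}. A related theorem for Schur functors, under a regularity condition on the weights, is due to Conti \cite{AC21}. The proof in \cite{BD21} first splits a triangulation over $\bee$. It then combines the cohomology of $B$-pairs, the slope filtration and the classification of pairs of rank $1$ to find two graded pieces with de Rham ratio. Finally it studies this ratio by means of Lubin-Tate periods and Hodge-Tate weights.

We replace these steps with the pigeonhole principle. In the essential case, $X$ and $Y$ are irreducible of rank $n\geq 2$, and $X \otimes Y$ is a space of $n\times n$ matrices over the function field of the Fargues-Fontaine curve. It contains $n+1$ stable lines, each orthogonal to the previous ones for the trace. Two of their generators have determinants with the same order modulo $n$ at a chosen point above $\infty$. The quotient of these two generators, once rescaled, is a non-scalar endomorphism that commutes with an open subgroup of $G_K$.

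Apart from the basic formalism of $B$-pairs, we quote only two facts, both from \cite{FF18}: divisors of degree $0$ on the curve are principal, and $\infty$ is the only closed point with a finite Galois orbit. They take the place of the results on the units and stable ideals of $\bee$ in \S 2 of \cite{BD21}. No result of \cite{BD21} is assumed, but several of its ideas are kept: the reduction to irreducible objects, the trace pairing (proposition 3.4 there), and the use of determinants and of a non-scalar endomorphism (proposition 5.3 there). Representations over $\Frac(\bee)$ already appear in \cite{BD21} and \cite{AC17}. What is new is proposition \ref{power} and the count to which it is applied in proposition \ref{main}.

\section{Reminders on the curve}

Let $\CC$ be the Fargues-Fontaine curve attached to $\Qp$ and $\Cp^\flat$. The group $G_{\Qp}$ acts on $\CC$ and fixes a closed point $\infty$, whose residue field is $\Cp$ and whose complement is $\Spec\be$. The base change $\CC_E=E\otimes_{\Qp}\CC$ is the Fargues-Fontaine curve attached to $E$. It is an integral regular Noetherian scheme of dimension $1$, with function field $\FF_E=\Frac(\bee)$. If $E'/E$ is finite, then $\FF_{E'}=E'\otimes_E\FF_E$. We write $v_x$ for the valuation of $\FF_E$ at a closed point $x$, and $\deg$ for the sum of the coefficients of a divisor.

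\begin{theo}[Fargues and Fontaine]
\label{curve}
The curves $\CC$ and $\CC_E$ have the following properties.
\begin{enumerate}
\item The sequence $1\to E^\times\to\FF_E^\times\xrightarrow{\dv}\Div(\CC_E)\xrightarrow{\deg}\ZZ\to 0$ is exact.
\item Every closed point of $\CC$ other than $\infty$ has an infinite orbit under $G_{\Qp}$.
\end{enumerate}
\end{theo}

\begin{proof}
These are theorem 6.5.2 and proposition 10.1.1 of \cite{FF18}.
\end{proof}

Let $S$ be the set of points of $\CC_E$ above $\infty$, so that $\CC_E\setminus S=\Spec\bee$.

\begin{coro}
\label{orbit}
The set $S$ is the unique finite $G_{\Qp}$-orbit of closed points of $\CC_E$, and $\bee$ is a principal ideal domain.
\end{coro}

\begin{proof}
The points of $S=\Spec(E\otimes_{\Qp}\Cp)$ are the embeddings of $E$ in $\Qpbar$, which $G_{\Qp}$ permutes transitively. Any finite orbit lies above $\infty$, by (2) of theorem \ref{curve}. Next, $\bee$ is a Dedekind domain. A divisor on its spectrum can be given degree $0$ by adding a multiple of a point of $S$, so it is principal by (1).
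\end{proof}

\section{The field $\FF_E$}

This section gives a criterion for an element of $\FF_E^\times$ to be an $n$th power up to a constant. Fix once and for all a point $x_0\in S$.

\begin{prop}
\label{inv}
The elements of $\FF_E$ fixed by $G_K$ are those of $E$.
\end{prop}

\begin{proof}
Since $\FF_E=E\otimes_{\Qp}\FF_{\Qp}$, we may assume that $E=\Qp$. The zeros and poles of a non-zero invariant function have finite orbits under $G_K$, hence under $G_{\Qp}$. Its divisor is thus a multiple of $\infty$. This divisor has degree $0$, so it vanishes and the function is constant.
\end{proof}

A cocycle is a map $\delta:G_{\Qp}\to\FF_E^\times$ satisfying $\delta(gs)=\delta(g)\,g(\delta(s))$ for all $g$ and $s$. Note that a cocycle is defined on all of $G_{\Qp}$. We do not ask that it be continuous.

\begin{prop}
\label{power}
Let $n\geq 1$ and $u\in\FF_E^\times$. Suppose that there is a cocycle $\delta$ with $g(u)=\delta(g)^n u$ for all $g\in G_K$. If $n$ divides $v_{x_0}(u)$, then $u\in E^\times\cdot(\FF_E^\times)^n$.
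\end{prop}

\begin{proof}
Enlarging $K$, we may assume that $G_K$ is normal in $G_{\Qp}$. The cocycle $c(s)=\delta(s)^{-n}s(u)/u$ equals $1$ on $G_K$. For $s\in G_{\Qp}$ and $g\in G_K$, we therefore have
\[ g(c(s))=c(gs)=c(s\cdot s^{-1}gs)=c(s), \]
so $c(s)\in E^\times$ by proposition \ref{inv}. It follows that
\[ \dv(s(u))=\dv(u)+n\dv(\delta(s)) \quad\text{for all } s\in G_{\Qp}. \]
The finite set of closed points $x$ such that $n\nmid v_x(u)$ is thus stable under $G_{\Qp}$. By corollary \ref{orbit} it is either $S$ or empty, and it does not contain $x_0$. Hence $\dv(u)=nD$ for a divisor $D$, necessarily of degree $0$. By (1) of theorem \ref{curve}, we have $D=\dv(w)$ for some $w\in\FF_E^\times$, and $u/w^n\in E^\times$.
\end{proof}

\section{Representations over $\FF_E$}

By a representation of $G_K$ over $\FF_E$, we mean a finite dimensional $\FF_E$-vector space with a semi-linear action of $G_K$. A $\BKE$-pair $W$ gives such a representation, its generic fiber $W_{\gen}=\FF_E\otimes_{\bee}W_e$.

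\begin{prop}
\label{generic}
If $W$ is a $\BKE$-pair, every stable subspace $U$ of $W_{\gen}$ is the generic fiber of a saturated sub-pair $W'$, and $(W/W')_{\gen}=W_{\gen}/U$. In particular, $W$ is split triangulable as soon as all the composition factors of $W_{\gen}$ have dimension $1$.
\end{prop}

\begin{proof}
Let $W'_e=U\cap W_e$. Both $W'_e$ and $W_e/W'_e$ are finitely generated and torsion-free, hence free by corollary \ref{orbit}. The ring $E\otimes_{\Qp}\bdr^+$ is a finite product of discrete valuation rings. Working over each factor, we see that $W'_{\dr}\cap W_{\dr}^+$ is a lattice in $W'_{\dr}$, and that the image of $W_{\dr}^+$ is a lattice in $W_{\dr}/W'_{\dr}$. These lattices define $W'$ and $W/W'$. The last assertion follows by induction on the rank.
\end{proof}

Let $M$ be a representation of $G_K$ over $\FF_E$. Call $m\in M$ special if $m\neq 0$ and there is a cocycle $\delta$ with $g(m)=\delta(g)m$ for all $g\in G_K$. In other words, $m$ spans a stable line on which the action extends to $G_{\Qp}$. Call $M$ split $\Delta(\Qp)$-triangulable if it has a stable complete flag whose graded pieces are spanned by special vectors. This holds for the generic fiber of a split $\Delta(\Qp)$-triangulable pair, and it is preserved by finite extensions of $E$ and $K$.

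\begin{prop}
\label{subquot}
If $M$ is split $\Delta(\Qp)$-triangulable, then so are its subquotients. In particular, every non-zero stable subspace of $M$ contains a special vector.
\end{prop}

\begin{proof}
The flag of $M$ induces a filtration on any stable subspace or quotient. Each graded piece of that filtration is zero or isomorphic to a graded piece of the flag.
\end{proof}

If $N$ is a second representation, $G_K$ acts on $\Hom(N,M)$ by $g(f)=g\circ f\circ g^{-1}$. For $h\in\End(M)$, the matrix of $g(h)$ in a basis $(g(m_i))_i$ is obtained by applying $g$ to the matrix of $h$ in the basis $(m_i)_i$. The trace, the determinant and the characteristic polynomial therefore commute with the action of $G_K$.

\section{Proof of the main theorem}

We first treat irreducible objects, and then deduce theorem B.

\begin{prop}
\label{main}
Let $X$ be a $\BKE$-pair of rank $n\geq 2$ such that $M=X_{\gen}$ is irreducible. Suppose that $\Hom(N,M)$ is split $\Delta(\Qp)$-triangulable for some irreducible representation $N$ of $G_K$ over $\FF_E$. Then there are finite extensions $E'/E$ and $K'/K$ such that $E'\otimes_E M$ is reducible as a representation of $G_{K'}$ over $\FF_{E'}$.
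\end{prop}

\begin{proof}
Let $f\in\Hom(N,M)$ be special, with cocycle $\delta$. The kernel and the image of $f$ are stable, so $f$ is bijective. Such an $f$ exists by proposition \ref{subquot}, and so $\Hom(N,M)$ has dimension $n^2$. The hyperplane
\[ f^\perp=\{f'\in\Hom(N,M) : \Tr(f'f^{-1})=0\} \]
is stable, because $\Tr(g(f')f^{-1})=\delta(g)\,g(\Tr(f'f^{-1}))$ for $g\in G_K$. An intersection of at most $n$ hyperplanes has dimension at least $n^2-n>0$. Proposition \ref{subquot} thus lets us choose, one after the other, special vectors $f_0,f_1,\dots,f_n$ such that $f_j\in f_i^\perp$ whenever $i<j$. Let $\delta_0,\dots,\delta_n$ be corresponding cocycles.

Fix bases of $N$ and $M$. Among the $n+1$ integers $v_{x_0}(\det f_i)$, two are congruent modulo $n$, say those of indices $i<j$. The automorphism $h=f_jf_i^{-1}$ of $M$ then satisfies
\[ \Tr(h)=0, \qquad n\mid v_{x_0}(\det h), \qquad g(h)=(\delta_j/\delta_i)(g)\cdot h \quad\text{for } g\in G_K. \]
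Proposition \ref{power}, applied to $u=\det h$ and to the cocycle $\delta_j/\delta_i$, gives $w\in\FF_E^\times$ with $\det h\in E^\times\cdot w^n$. Replace $h$ by $h/w$. It still has trace $0$ and spans a stable line, and now $\det h\in E^\times$.

Write $g(h)=\eta(g)h$ for $g\in G_K$. Taking determinants gives $\eta(g)^n=1$. So $\eta(g)$ has trivial divisor and belongs to $E^\times$, and $\eta$ is a homomorphism with finite image. Its kernel is closed: if $h=h_0/b$ with $h_0\in\End(X_e)$ and $b\in\bee$, the kernel is defined by the equation $b\,g(h_0)=g(b)h_0$, whose two sides are continuous in $g$. Hence $\ker\eta=G_{K'}$ for a finite extension $K'/K$.

Since $G_{K'}$ fixes $h$, the characteristic polynomial of $h$ has coefficients in $E$, by proposition \ref{inv}. Let $\lambda$ be one of its roots, and let $E'=E(\lambda)$. The kernel of $h-\lambda$ on $E'\otimes_E M$ is non-zero and stable under $G_{K'}$. It is a proper subspace, because an invertible endomorphism of trace $0$ is not a scalar in characteristic $0$.
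\end{proof}

\begin{theo}
\label{maintheo}
Let $X$ and $Y$ be non-zero $\BKE$-pairs. If $X\otimes Y$ is $\Delta(\Qp)$-triangulable, then each of $X$ and $Y$ is potentially triangulable.
\end{theo}

\begin{proof}
We are free to replace $E$ and $K$ by finite extensions. We may thus assume that $X_{\gen}\otimes Y_{\gen}$ is split $\Delta(\Qp)$-triangulable. The lengths of $X_{\gen}$ and $Y_{\gen}$ can only grow under such extensions, and they are bounded by the ranks. We may therefore also assume that their composition factors stay irreducible under all further finite extensions of $E$ and $K$.

Let $M$ and $M'$ be composition factors of $X_{\gen}$ and $Y_{\gen}$, and let $N$ be the dual of $M'$, which is irreducible. The representation $\Hom(N,M)=M\otimes M'$ is a subquotient of $X_{\gen}\otimes Y_{\gen}$, so it is split $\Delta(\Qp)$-triangulable by proposition \ref{subquot}. By proposition \ref{generic}, $M$ is the generic fiber of a $\BKE$-pair. Proposition \ref{main} now forces $\dim M=1$. As $M$ was arbitrary, $X$ is split triangulable by proposition \ref{generic}. The same holds for $Y$ by symmetry.
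\end{proof}

\begin{rema}
The lattices $X_{\dr}^+$ and $Y_{\dr}^+$ play no role in proposition \ref{main}. The argument therefore applies as it stands to continuous representations on finite free $\bee$-modules, and gives corollary 5.5 of \cite{BD21} as well.
\end{rema}

The extension $K'/K$ cannot be dispensed with. At the end of \cite{BD21}, it is observed that the irreducible $2$-dimensional representation $V$ of a quaternion quotient $\{\pm1,\pm\mathbf{i},\pm\mathbf{j},\pm\mathbf{k}\}$ of $G_{\Qp}$ is not trianguline, although $V\otimes_E V$ is. In that example, with $N=M=W(V)_{\gen}$, one can take $(f_0,f_1,f_2)=(1,\mathbf{i},\mathbf{j})$ and $h=\mathbf{i}$ in the proof of proposition \ref{main}. The field $K'$ is then the quadratic extension of $\Qp$ fixed by $\mathbf{i}$, and $V$ becomes a sum of two characters on $G_{K'}$.

\end{document}
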